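# Sound and Complete Proof Rules for Termination against Weak Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many randomized algorithms terminate only because the adversary that schedules them cannot see their coins. The known complete proof rules for almost-sure termination assume an adversary that sees everything, so they do not apply to these algorithms. We give a sound and relatively complete rule for infinite-state programs under an oblivious adversary. A reduction extends it to partially informed and distributed adversaries. The certificate is a supermartingale and a variant that may read finitely many of the adversary's *future* choices, where the number read depends on the current state. Every effective terminating program has a computable, rational-valued certificate of this kind. Completeness also holds for weak Feller switching systems on continuous spaces. We show that bounded lookahead does not suffice, and that path-complete supermartingales are incomplete. A second rule, which uses ordinals, is sound and complete for fair termination and for probability bounds on arbitrary Borel specifications under weak adversaries.

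## 1 Introduction

A randomized program usually runs in an environment that it does not control. The environment schedules processes, delivers messages or issues requests, and is modelled as an adversary. Whether the program is correct depends on what this adversary can see.

An *omniscient* adversary sees the whole history of the execution. A *weak* adversary sees only part of it. The extreme case is the *oblivious* adversary, which fixes all its choices in advance. Weak adversaries are standard in online algorithms and distributed computing [5, 7, 10]. We study *almost-sure termination* (AST) in this setting: does the program halt with probability one against every adversary with the given information?

For finite-state programs and one partially informed adversary, the question is decidable [8]. For infinite-state programs it is undecidable, and one looks for proof rules that ask for a locally checkable certificate. Against the omniscient adversary, Majumdar and Sathiyanarayana [17] gave a sound and relatively complete rule. Their certificates satisfy inequalities at each state for each choice. They therefore cannot prove a program whose termination depends on hiding its coins.

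Proof systems that exploit obliviousness are recent. Fan et al. [11] give a program logic for the oblivious model. Chen et al. [9] give a logic with a sound termination rule, and use it to verify leader election. Abate et al. [2] give sound certificates indexed by finite *path-complete* graphs. To our knowledge, no complete rule was known for infinite-state programs under weak adversaries.

This paper provides such a rule. One could apply the omniscient rule to each oblivious schedule separately, but that yields uncountably many certificates and no finite proof. We obtain one certificate, whose validity is a first-order statement of arithmetic.

#### Almost-Sure Termination

An oblivious adversary is a tape of choices. We let the certificate read a finite prefix of the unread part of the tape, and we call its length the *lookahead*. This is sound because the tape does not react to the coins.

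Completeness has two steps. First, we add up truncated expected running times along a diagonal sequence of horizons. The sum is a finite supermartingale that reads the whole tape, and at each state it decreases by an amount bounded below over all tapes. Second, we use this margin to cut the sum off after finitely many terms. A state can have infinitely many predecessors with arbitrarily small margins, so the direction of the error matters. Cutting off nonnegative terms only lowers the value, which preserves the inequality at every predecessor.

We also prove that the lookahead cannot be bounded or replaced by a finite graph. Moreover, finite lookahead is not enough for the stronger property of bounded expected running time.

#### Fair and Quantitative Termination

Fair tapes do not form a compact set, and the first rule fails for them even with infinite lookahead. Our second rule bounds the probability of surviving a finite prefix of the tape. An ordinal rank shows that every fair tape has a prefix on which this bound is small. Every Borel specification under a weak adversary reduces to this situation.

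#### Other Related Work

The pairing of a supermartingale with a variant that is controlled on its sublevel sets is due to [17], and is close to the rule of McIver et al. [19]. Diagonal summation of supermartingales goes back to Mertens, Samuel-Cahn and Zamir [20], and was adapted to programs in [17]. Decrease conditions that weaken as the certificate grows appear in [15, 19]. Without an adversary, complete certificates are known for weak Feller systems [18] and for almost-sure ω-regular properties of countable Markov chains [3].

Reading the future in a proof is the idea of prophecy variables [1], and lookahead is studied in delay games [13]. The dual De Bruijn certificates of [2] are ranking supermartingales with constant lookahead. Ordinal ranks for fairness are classical [4, 16]. With fairness and an oblivious adversary, even the finite-state problem is undecidable, since it contains emptiness of probabilistic Büchi automata [6].

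*Contributions.*

1. We give a sound and relatively complete rule for AST against weak adversaries (Theorem 3.7), and extend it to continuous switching systems (Theorem 3.9).
2. We show that the path-complete rule of [2] is complete for finite-state programs, but incomplete in general, even when the expected running time is bounded (Section 3.1). We also prove limits on what lookahead can do (Section 3.4).
3. We give a sound and complete rule for fair termination and for probability bounds on Borel specifications under weak adversaries (Section 4).

## 2 Probabilistic Programs and Weak Adversaries

### 2.1 Syntax and Semantics

We work with the transition system of a program.

**Definition 2.1 (Programs).** A *program* consists of

- a countable set $S$ of states, with an initial state $s_0$ and a terminal state $\bot$;
- a finite nonempty alphabet $A$ of choices;
- a set of *reading* states not containing $\bot$, the other states being *silent*;
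- a probability distribution $P(s,a,\cdot)$ on $S$ for each $s\in S$ and $a\in A$.

At silent states, $P(s,a,\cdot)$ does not depend on $a$. The state $\bot$ is absorbing. A program is *synchronous* if all its nonterminal states are reading.

A set of states is an *inductive invariant* if it is closed under transitions of positive probability, for all letters. We write $\mathsf{Reach}$ for the least inductive invariant containing $s_0$.

#### Tapes

A *tape* is a sequence $\sigma=\sigma_1\sigma_2\cdots\in A^\omega$. Let $\sigma[s]$ be $\sigma$ without its first letter if $s$ is reading, and $\sigma$ itself otherwise. The configuration $(s,\sigma)$ moves to $(s',\sigma[s])$ with probability $P(s,\sigma_1,s')$. We write $\Pr_{s,\sigma}$ and $\mathbb E_{s,\sigma}$ for this Markov chain, and $T$ for the time at which it reaches $\bot$. For a nonnegative function $F$ on configurations, put
$$
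(\mathsf XF)(s,\sigma)=\sum_{s'}P(s,\sigma_1,s')\,F(s',\sigma[s]).
$$
The law of the states visited in the first $N$ steps depends only on the first $N$ letters of the tape.

### 2.2 The Termination Problem

From now on, a program is *AST* if $\Pr_{s_0,\sigma}(T<\infty)=1$ for every tape $\sigma$.

Other weak adversaries are described by a *view* $v$, which maps reading states to positive integers. An adversary with view $v$ is a function $f$ from positive integers to $A$. It plays $f(v(s))$ at $s$, and we write $\Pr_f$ for the resulting law on runs from $s_0$. After recording the relevant history in the state, the usual models arise as follows.

| Adversary | What $v(s)$ encodes |
|---|---|
| Oblivious | the number of choices made so far |
| Partially informed | the sequence of observations so far |
| Distributed | the agent that chooses, and its local history |
| Memoryless | the current observation |

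Allowing $f$ to be drawn at random, independently of the program's coins, does not change worst-case probabilities.

**Lemma 2.2.** *For every program and view there is a program whose termination probability on the tape $f(1)f(2)\cdots$ equals that of the original program under $f$, for every $f$.*

*Proof.* The new states are pairs $(s,u)$, where $u\in A^*$ is the part of the tape read so far. All pairs $(\bot,u)$ are identified with $\bot$. If $s$ is reading and $v(s)>|u|$, the new program reads a letter $a$ and moves to $(s,ua)$. Otherwise it silently performs one step of the original program, using the letter $u_{v(s)}$ if $s$ is reading. Only finitely many letters are read between consecutive original steps. ∎

A complete rule for tapes is therefore a complete rule for all these adversaries.

**Example 2.3 (The guessing queue).** Let $m\ge2$ and $A=\{0,\dots,m-1\}$. The program $\mathcal Q_m$ keeps a queue of secrets, and one iteration is one step.

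```
q := [0]
while q is not empty:
    a := the adversary's next letter
    b := dequeue(q)
    if a = b: enqueue two independent uniform elements of A
```

An omniscient adversary always guesses correctly, so the queue grows forever. On a fixed tape, the $t$-th secret is compared with $\sigma_t$, and all secrets after the first are independent and uniform. After the first step, the length of the queue is thus a random walk that goes up with probability $1/m$ and down otherwise.

Hence $\mathcal Q_m$ is AST. For $m=3$ the expected running time is at most $7$. For $m=2$ it is infinite whenever $\sigma_1=0$. Every queue is reachable. ∎

### 2.3 Uniform Unrolling

We need the counterpart for tapes of the unrolling lemma in [17].

**Lemma 2.4.** *If a program is AST, then for every $s\in\mathsf{Reach}$,*
$$
\lim_{N\to\infty}\ \sup_\sigma\ \Pr\nolimits_{s,\sigma}(T>N)=0 .
$$

*Proof.* Take a path from $s_0$ to $s$, and let $u$ be the word it reads. For every $\sigma$, the chain started at $(s_0,u\sigma)$ reaches $(s,\sigma)$ with positive probability. So $\Pr_{s,\sigma}(T<\infty)=1$.

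Fix $\epsilon>0$. The sets $\{\sigma:\Pr_{s,\sigma}(T>N)<\epsilon\}$ are open, increase with $N$, and cover $A^\omega$. By compactness, one of them is all of $A^\omega$. ∎

### 2.4 Lookahead and the Assertion Language

A function $F$ on configurations has *finite lookahead* if each state $s$ has a number $k(s)$ such that $F(s,\sigma)$ depends only on $s$ and $\sigma_1\cdots\sigma_{k(s)}$. Thus $F$ is a finite table at each state.

A program is *effective* if its states are coded by natural numbers, its distributions have finite support and rational weights, and its reading states and distributions are computable. This covers imperative programs with discrete coins. The reduction of Lemma 2.2 preserves effectiveness when the view is computable.

Our assertion language is first-order arithmetic, in which all computably enumerable relations are definable. A rule is *relatively complete* if every effective program with the desired property has a definable certificate whose premises are true sentences of arithmetic.

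## 3 Almost-Sure Termination

### 3.1 The Path-Complete Rule

We begin with the rule of Abate et al. A finite graph with edges labelled by $A$ is *path-complete* if every finite word labels a path.

> **Proof Rule 3.1: Path-Complete Rule [2].** To prove that a synchronous program is AST, find
>
> 1. a path-complete graph,
> 2. a function $V_q:S\to[0,\infty)$ for each node $q$, and
> 3. an $\epsilon>0$,
>
> such that $\sum_{s'}P(s,a,s')V_{q'}(s')\le V_q(s)-\epsilon$ for every edge $(q,a,q')$ and every $s\ne\bot$.

This rule is sound, and it bounds the expected running time uniformly over tapes [2, Theorem 1]. It has a partial converse.

**Lemma 3.1.** *Rule 3.1 applies to a synchronous program if some $N\ge1$ satisfies $\Pr_{s,\sigma}(T\le N)\ge\frac12$ for all $s$ and $\sigma$. In particular, it is complete for finite-state programs whose states are all reachable.*

*Proof.* Take the words of length $N$ as nodes, with edges $(au,a,ub)$ for $a,b\in A$ and $u\in A^{N-1}$. This graph is path-complete. Let $V_w(s)=\mathbb E_{s,\sigma}\min(T,N)$ for any tape $\sigma$ beginning with $w$. On the edge $(au,a,ub)$, with $\sigma$ beginning with $aub$, the decrease is
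$$
\mathbb E_{s,\sigma}\big[\min(T,N)-\min(T-1,N)\big]=\Pr\nolimits_{s,\sigma}(T\le N)\ge\tfrac12 .
$$
The last assertion follows from Lemma 2.4. ∎

For infinite state spaces, the converse fails.

**Theorem 3.2.** *Rule 3.1 does not apply to any $\mathcal Q_m$. In particular, it is incomplete for programs whose expected running time is bounded over all tapes.*

*Proof.* Fix a path-complete graph. We construct an omniscient adversary that walks along its edges, plays their labels, and keeps the queue nonempty.

First, some strongly connected component reads every word. Otherwise, choose for each of the $c$ components a word that it cannot read, and let $w$ be the concatenation of these words. A path labelled $w^c$ changes component at most $c-1$ times. It therefore reads some copy of $w$ within one component, a contradiction.

Work in such a component. Let $D$ be its period, so that it splits into $D$ cyclic classes. Choose a positive multiple $L$ of $D$ such that any two nodes of the same class are joined by a path of length exactly $L$.

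Every word $u$ can be read from some node of each class. To see this, extend $u$ to a word $u'$ with $|u'|\equiv1\pmod D$. On a path labelled $(u')^D$, the $D$ copies start in different classes.

Now start at any node $q$ of the component, with at least $3L$ secrets in the queue. Let $u$ list the secrets in positions $L+1,\dots,3L$. Choose a node $q'$ in the class of $q$ from which $u$ can be read. Walk to $q'$ in exactly $L$ steps, and then read $u$. The first $L$ steps shorten the queue by at most $L$, and the next $2L$ steps lengthen it by $2L$. So this procedure can be repeated forever.

If the premises held, the value of $V_q(s)$ along this walk would be nonnegative, while its expectation would fall by at least $\epsilon$ in every step. This is impossible. ∎

### 3.2 Our Rule

> **Proof Rule 3.2: Lookahead Rule for AST.** To prove that a program is AST, find
>
> 1. an inductive invariant $\mathsf{Inv}$ containing $s_0$,
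> 2. a function $V:\mathsf{Inv}\times A^\omega\to[0,\infty)$ with finite lookahead,
> 3. a variant $U:\mathsf{Inv}\times A^\omega\to\mathbb N$ with finite lookahead, and
> 4. numbers $H_r\in\mathbb N$ and $\epsilon_r\in(0,1]$ for each integer $r\ge1$,
>
> such that, for all $s\in\mathsf{Inv}\setminus\{\bot\}$, all tapes $\sigma$ and all $r$,
>
> (a) $(\mathsf XV)(s,\sigma)\le V(s,\sigma)$, and
>
> (b) if $V(s,\sigma)\le r$, then $U(s,\sigma)\le H_r$, and one step from $(s,\sigma)$ decreases $U$ with probability at least $\epsilon_r$.

Obliviousness enters because all successors of a configuration are evaluated on the same remaining tape. A successor may be dangerous for one tape and harmless for another, and the adversary must choose the tape before it knows the successor.

We state the soundness argument of [17] for general processes, since we shall also apply it to adversaries that are not oblivious.

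**Lemma 3.3 (Soundness).** *Let $V_t\ge0$ and $U_t\in\mathbb N$ be adapted to a filtration $(\mathcal F_t)$, with $V_0$ constant, and let $T$ be a stopping time. Suppose that*

- *on $\{t<T\}$, we have $\mathbb E[V_{t+1}\mid\mathcal F_t]\le V_t$;*
- *for each $r$, on $\{t<T,\ V_t\le r\}$, we have $U_t\le H_r$ and $\Pr(U_{t+1}<U_t\mid\mathcal F_t)\ge\epsilon_r$.*

*Then $T<\infty$ almost surely. In particular, Rule 3.2 is sound.*

*Proof.* Fix $r$, and let $\tau$ be the minimum of $T$ and the first time at which $V_t>r$. The event
$$
G_j=\{\tau\le j\}\cup\{U_{j+1}<U_j\}
$$
has conditional probability at least $\epsilon_r$ given $\mathcal F_j$. If $G_t,\dots,G_{t+H_r}$ all occur, then $\tau\le t+H_r$. Otherwise a natural number at most $H_r$ would decrease $H_r+1$ times. Hence $\Pr(\tau\le t+H_r\mid\mathcal F_t)\ge\epsilon_r^{H_r+1}$ for every $t$, and $\tau$ is almost surely finite.

The maximal inequality for nonnegative supermartingales now gives
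$$
\Pr(T=\infty)\le\Pr\big(\sup\nolimits_t V_{\min(t,T)}>r\big)\le V_0/r .
$$
Let $r\to\infty$. For the rule, evaluate $V$ and $U$ along the chain of configurations. ∎

We turn to completeness. Fix an AST program, and write $\mathsf{Reach}$ as a union of finite sets $K_1\subseteq K_2\subseteq\cdots$. Choose positive integers $n_1<n_2<\cdots$ such that the functions
$$
F_j(s,\sigma)=\frac{\mathbb E_{s,\sigma}\min(T,n_j)}{n_j}
$$
satisfy
$$
F_j(s,\sigma)\le2^{-j}\qquad\text{for all }s\in K_j\text{ and all }\sigma. \tag{1}
$$
To do so, use Lemma 2.4 to find $N$ with $\Pr_{s,\sigma}(T>N)\le2^{-j-1}$ on $K_j\times A^\omega$, and take $n_j\ge2^{j+1}N$.

Each $F_j$ takes values in $[0,1]$ and has lookahead $n_j$. Define
$$
V^*=\sum_{j\ge1}F_j .
$$
By (1), $V^*\le(i-1)+2^{1-i}\le i$ on $K_i\times A^\omega$. Put $\delta_r=1/(2n_{2r})$.

**Lemma 3.4.** *If $s\ne\bot$ and $V^*(s,\sigma)\le r$ for an integer $r\ge1$, then $(\mathsf XV^*)(s,\sigma)\le V^*(s,\sigma)-\delta_r$.*

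*Proof.* By the Markov property, $(\mathsf XF_j)(s,\sigma)=\mathbb E_{s,\sigma}\min(T-1,n_j)/n_j$. Summing over $j$ gives
$$
(V^*-\mathsf XV^*)(s,\sigma)=\sum_{j\ge1}\frac{\Pr_{s,\sigma}(T\le n_j)}{n_j}.
$$
Each of $F_1,\dots,F_{2r}$ is at least $\Pr_{s,\sigma}(T>n_{2r})$ at $(s,\sigma)$, and their sum is at most $r$. So this probability is at most $\frac12$, and the term $j=2r$ is at least $\delta_r$. ∎

A margin of this kind always yields a variant.

**Lemma 3.5.** *Let $V\ge0$ have finite lookahead. Suppose that for each integer $r\ge1$ there is $d_r>0$ such that $\mathsf XV\le V-d_r$ at all nonterminal configurations with $V\le r$. Then there is a $U$ with the same lookahead such that $V$ and $U$ satisfy Rule 3.2.*

*Proof.* By lowering the $d_r$, we may assume that they are non-increasing reciprocals of integers. Let $\Gamma$ consist of the multiples of $d_{r+1}/2$ in $[r-1,r]$, for all $r\ge1$. Set
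$$
U=|\Gamma\cap[0,V]|,\qquad H_r=|\Gamma\cap[0,r]|,\qquad \epsilon_r=\frac{d_r}{2r}.
$$
Take a nonterminal configuration with value $x$. The hypothesis forces $x>0$. Let $r=\lceil x\rceil$, so that $x\ge d_r$.

Consecutive points of $\Gamma$ in $[\max(r-2,0),r]$ are at most $d_r/2$ apart. Hence $(x-d_r/2,\,x]$ meets $\Gamma$, and $U$ decreases whenever the next value of $V$ is at most $x-d_r/2$. If $p$ is the probability of this event, then
$$
(1-p)(x-d_r/2)\le\mathsf XV\le x-d_r .
$$
Thus $p\ge\epsilon_r$. Since the $\epsilon_r$ are non-increasing, (b) follows. ∎

**Lemma 3.6 (Completeness).** *Every AST program has a certificate for Rule 3.2 with $\mathsf{Inv}=\mathsf{Reach}$. If the program is effective, $V$ can be taken rational-valued, and $V$, $U$, their lookahead, $H_r$ and $\epsilon_r$ can be taken computable on their domains.*

*Proof.* For each $i$, choose $J_i\ge i$ with $2^{-J_i}\le\delta_i/2$. For $s\in\mathsf{Reach}$, let $i$ be least with $s\in K_i$, and put
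$$
V(s,\sigma)=\sum_{j\le J_i}F_j(s,\sigma).
$$
This function has lookahead $n_{J_i}$ at $s$. By (1),
$$
V^*(s,\sigma)-\delta_i/2\ \le\ V(s,\sigma)\ \le\ V^*(s,\sigma). \tag{2}
$$

Let $s\ne\bot$ and $V(s,\sigma)\le r$, and write $\Delta=(V^*-\mathsf XV^*)(s,\sigma)$. We have both $V^*(s,\sigma)\le i$ and $V^*(s,\sigma)\le r+1$. Lemma 3.4 therefore gives $\Delta\ge\delta_i$ and $\Delta\ge\delta_{r+1}$.

Apply the upper bound in (2) at the successors, and the lower bound at $s$. At $(s,\sigma)$ we obtain
$$
\mathsf XV\ \le\ \mathsf XV^*\ =\ V^*-\Delta\ \le\ V+\frac{\delta_i}2-\Delta\ \le\ V-\frac\Delta2\ \le\ V-\frac{\delta_{r+1}}2 .
$$
Lemma 3.5 supplies $U$, $H_r$ and $\epsilon_r$.

For an effective program, let $K_i$ be the set of states reachable within $i$ steps. It is finite and computable from $i$. For a candidate value of $n_j$, condition (1) is a finite set of inequalities between computable rationals. So the $n_j$ can be found by search. All other objects are given by explicit finite formulas. ∎

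For effective programs, $\mathsf{Reach}$ is computably enumerable, so the whole certificate is definable. Each state has finitely many successors. The premises at that state thus involve only finitely many letters, and the quantifier over tapes becomes a quantifier over finite words. We have proved our main result.

**Theorem 3.7.** *Rule 3.2 is sound and complete for AST against the oblivious adversary, and it is relatively complete for effective programs. Through Lemma 2.2, the same holds for adversaries with any view (a computable view, for relative completeness).*

**Example 3.8 (The guessing queue, continued).** Consider $\mathcal Q_2$ with queue $b_1\cdots b_n$ and tape $\sigma$. Let $M=|\{i\le n:b_i=\sigma_i\}|$ count the current secrets that will be guessed. Put
$$
V=\ln(1+n+M^2)+24\sqrt M,\qquad U=n+2M .
$$
Both functions have lookahead $n$. A wrong guess takes $(n,M)$ to $(n-1,M)$, which decreases both.

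A correct guess has $M\ge1$. It takes $(n,M)$ to $(n+1,M+\xi)$, where $\xi$ is $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. The expectation of $n+M^2$ grows by $\frac32$. By Jensen's inequality, the expectation of the logarithm grows by at most $\frac32M^{-2}$.

For $0\le x\le1$, squaring shows that $\sqrt{1+x}+\sqrt{1-x}\le2-x^2/4$. Taking $x=1/M$, we see that the expectation of $24\sqrt M$ falls by at least $\frac32M^{-3/2}$. This proves (a).

When $\xi=-1$, the variant decreases. Also, $V\le r$ implies $U\le3e^r$. So (b) holds with $\epsilon_r=\frac14$. ∎

### 3.3 Continuous State Spaces

The construction used countability only to make Lemma 2.4 uniform on each $K_i$. Compactness gives the same uniformity.

Let $S$ be a σ-compact metric space, such as $\mathbb R^d$, with an open target set $O$. Let $(P_a)_{a\in A}$ be *weak Feller* kernels, meaning that each maps bounded continuous functions to continuous functions. One letter is read at every step. This includes the switching linear systems with additive noise and the random linear systems of [2]. We read Rule 3.2 with $O$ in place of $\bot$, with $\mathsf{Inv}=S$, with integrals in place of sums, and with Borel $V$ and $U$.

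**Theorem 3.9.** *Such a system reaches $O$ almost surely from every state on every tape if and only if it has a certificate for Rule 3.2.*

*Proof.* Soundness is Lemma 3.3. For the converse, let $K_i$ be increasing compact sets with union $S$. For a word $u$, let $h_u(s)$ be the probability that $T>|u|$ on tapes beginning with $u$. For the empty word this is $\mathbf 1_{S\setminus O}$, and
$$
h_{au}=\mathbf 1_{S\setminus O}\cdot P_ah_u .
$$
A bounded upper semicontinuous function on a metric space is a decreasing limit of bounded continuous functions. Hence $P_a$ preserves this class, and every $h_u$ is upper semicontinuous.

The sets $\{(s,\sigma):\Pr_{s,\sigma}(T>N)<\epsilon\}$ are therefore open. They increase and cover the compact set $K_i\times A^\omega$, so one of them contains it. This gives (1). The proofs of Lemmas 3.4 and 3.5 and the construction in Lemma 3.6 now apply unchanged, and they produce Borel functions. ∎

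### 3.4 The Limits of Lookahead

The lookahead in Example 3.8 cannot be shortened by more than one letter on all long queues.

**Lemma 3.10.** *If $V$ and $U$ form a certificate for $\mathcal Q_m$ with lookahead $k$, then $k(s)\ge|s|-1$ for infinitely many queues $s$.*

*Proof.* Suppose that $k(s)\le|s|-2$ whenever $|s|\ge N$. Let $\tau_s$ be the tape $s0^\omega$. Start from a queue of length $N$, and let an omniscient adversary always guess correctly.

If $s'$ follows $s$, the tapes $\tau_s[s]$ and $\tau_{s'}$ agree on their first $|s|-1=|s'|-2$ letters. So they give the same values of $V$ and $U$ at $s'$. The values $V(s,\tau_s)$ and $U(s,\tau_s)$ along the run therefore satisfy the hypotheses of Lemma 3.3. But the run never terminates. ∎

One might expect an analogue of Theorem 3.7 for ranking supermartingales and expected running time. It is false.

**Theorem 3.11.** *There is an effective program with $\sup_\sigma\mathbb E_{s_0,\sigma}T\le6$ for which no nonnegative real-valued $V$ with finite lookahead satisfies $\mathsf XV\le V-1$ at all reachable nonterminal states.*

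*Proof.* Partition the positive integers computably into infinite sets $I_1,I_2,\dots$, and let $A=\{0,1\}$. The program starts at $c_1$.

- The silent state $c_n$ moves to $c_{n+1}$ or $e_{n,1}$ with probability $\frac12$ each.
- On letter $0$, the state $e_{n,j}$ moves to $e_{n,j+1}$ or $\bot$ with probability $\frac12$ each.
- On letter $1$, the state $e_{n,j}$ stops after a countdown of $2^{n+j}$ steps if $j\in I_n$, and at once otherwise.

The expected time in each of the $c$- and $e$-phases is at most $2$. If the first $1$ on the tape is at position $j\in I_n$, only one countdown can occur. It has probability $2^{-n-j+1}$ and contributes $2$. This proves the bound.

Suppose that $V$ exists. Then $V(s,\sigma)\ge\mathbb E_{s,\sigma}T$. For each $n$, choose $j\in I_n$ larger than the lookahead at $e_{n,1}$. Then
$$
V(e_{n,1},0^\omega)=V(e_{n,1},0^{j-1}10^\omega)\ge2^{1-j}\,2^{n+j}=2^{n+1}.
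$$
Unrolling the inequality through $c_1,\dots,c_N$ gives
$$
V(c_1,0^\omega)\ge\sum_{n\le N}2^{-n}\,2^{n+1}=2N
$$
for every $N$, a contradiction. ∎

## 4 Fair and Quantitative Termination

Declare some letters *marked*, and call a tape *fair* if it contains infinitely many marked letters. We first treat this form of fairness. Section 4.3 reduces the general case to it.

### 4.1 Towards a Fair Rule

Restricting Rule 3.2 to fair tapes is sound. It is not complete, even if $V$ and $U$ may read the entire tape.

To see this, let $A=\{0,1\}$ with $1$ marked. Consider a program that counts the number $n$ of zeros before the next $1$, idles silently for $n$ steps, and then stops with probability $\frac12$ or starts again. It terminates almost surely on every fair tape.

Suppose that it has a certificate. Each deterministic step must decrease $U$, so $U\ge n$ when $n$ idle steps remain. Hence $V>r$ there whenever $n>H_r$. Choose $m_i>H_{4^i}$, and let $\sigma=0^{m_1}10^{m_2}1\cdots$. The $i$-th idle phase is reached with probability $2^{1-i}$. So $V(s_0,\sigma)\ge2^{1-i}4^i$ for every $i$, which is impossible.

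### 4.2 Our Rule

The remedy is to let the tape determine a finite horizon, and to prove separately that this horizon exists.

> **Proof Rule 4.1: Fair Rule.** Let the program be synchronous, let $I$ be a set of states, and let $q>0$. To prove that $\Pr_{s,\sigma}(T=\infty)\le q$ for all $s\in I$ and all fair $\sigma$, find
>
> 1. an inductive invariant $\mathsf{Inv}\supseteq I$,
> 2. a function $W:\mathsf{Inv}\times A^*\to[0,\infty)$ such that, for $s\ne\bot$, we have $W(s,u)\ge1$ when $u$ is empty, and $W(s,au)\ge\sum_{s'}P(s,a,s')W(s',u)$ for all $a$ and $u$, and
> 3. an ordinal-valued rank $\rho$ on $I\times A^*$ such that, whenever $W(s,u)>q$, we have $\rho(s,ua)\le\rho(s,u)$ for every $a$, with strict inequality if $a$ is marked.

**Lemma 4.1.** *Rule 4.1 is sound. It applies whenever $\Pr_{s,\sigma}(T=\infty)<q$ for all $s\in I$ and all fair $\sigma$.*

*Proof.* Induction on $|u|$ shows that $W(s,u)\ge\Pr_{s,\sigma}(T>|u|)$ whenever $\sigma$ begins with $u$. Let $s\in I$ and let $\sigma$ be fair. If $W(s,u)>q$ for all prefixes $u$ of $\sigma$, the rank never increases and decreases infinitely often. So some prefix has $W(s,u)\le q$, which proves soundness.

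For the second assertion, take any inductive invariant containing $I$. Let $W(s,u)=\Pr_{s,\sigma}(T>|u|)$ for any $\sigma$ beginning with $u$. Fix $s\in I$, and call $u$ *live* if $W(s,u)>q$. Prefixes of live words are live.

For live words, write $u'\prec u$ if $u'=uw$ and $w$ contains a marked letter. An infinite descending chain would give a fair tape with all prefixes live, and hence with $\Pr_{s,\sigma}(T=\infty)\ge q$. So $\prec$ is well-founded. Put $\rho(s,u)=0$ if $u$ is not live, and otherwise put
$$
\rho(s,u)=\sup\big(\{1\}\cup\{\rho(s,u')+1:u'\prec u\}\big).
$$

Let $u$ be live. If $ua$ is not live, the rank decreases. If $ua$ is live, then $u'\prec ua$ implies $u'\prec u$, so the rank does not increase. If in addition $a$ is marked, then $ua\prec u$, so the rank decreases. ∎

**Theorem 4.2.** *For a synchronous program, the following hold.*

1. *We have $\Pr_{s_0,\sigma}(T=\infty)\le p$ on all fair tapes if and only if Rule 4.1 applies with $I=\{s_0\}$ for every rational $q>p$.*
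2. *The program terminates almost surely on all fair tapes if and only if Rule 4.1 applies with $q=\frac12$ and $s_0\in I=\mathsf{Inv}$.*

*Proof.* Part 1 is immediate from Lemma 4.1.

For part 2, suppose that the program terminates almost surely on fair tapes. Prefixing a finite word preserves fairness. As in Lemma 2.4, the program then terminates almost surely from every reachable state on every fair tape. Apply Lemma 4.1 with $I=\mathsf{Inv}=\mathsf{Reach}$.

Conversely, let $\beta$ be the supremum of $\Pr_{s,\sigma}(T=\infty)$ over $s\in\mathsf{Inv}$ and fair $\sigma$. Each such $\sigma$ has a prefix that is survived from $s$ with probability at most $\frac12$, and the remaining tape is fair. So $\beta\le\beta/2$, and $\beta=0$. ∎

This completeness is semantic. It cannot be made relative to arithmetic, because fair termination is $\Pi^1_1$-complete even without probability [12].

### 4.3 General Specifications

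A set $B\subseteq S^\omega$ of runs is *analytic* if there is a prefix-closed set $\Theta$ of pairs of equally long finite sequences such that
$$
B=\{\pi:\ \exists y\in\mathbb N^\omega\ \forall n\ (\pi|_n,\,y|_n)\in\Theta\}.
$$
We call such a $y$ a *witness* for $\pi$. Every Borel set is analytic, and analytic sets are measurable for the completion of every Borel probability measure [14].

**Theorem 4.3.** *For every program with a view and every analytic set $B$ of its runs, there is a synchronous program with marked letters such that*
$$
\sup_f\ \Pr\nolimits_f(B)=\sup_{\sigma\text{ fair}}\ \Pr\nolimits_{s_0,\sigma}(T=\infty),
$$
*where the right-hand side refers to the new program.*

*Proof.* Let $b=(b_1,b_2,\dots)$ be a strictly increasing sequence of positive integers. Say that $\pi$ *passes test $n$* if $(\pi|_n,y)\in\Theta$ for some $y\in\mathbb N^n$ with $y_i\le b_i$ for all $i\le n$. Passing a test implies passing all earlier ones. Let $B_b$ be the set of runs that pass every test. By König's lemma, $B_b\subseteq B$.

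We claim that $\sup_b\Pr_f(B_b)=\Pr_f(B)$. This is the standard capacitability argument [14]. Fix $\gamma<\Pr_f(B)$. Let $B(b_1,\dots,b_n)$ be the analytic set of runs with a witness satisfying $y_i\le b_i$ for $i\le n$. It increases to $B(b_1,\dots,b_{n-1})$ as $b_n\to\infty$. So we can choose $b_1<b_2<\cdots$ such that all these sets have probability greater than $\gamma$. Every run in $B(b_1,\dots,b_n)$ passes test $n$. Hence $\Pr_f(B_b)\ge\gamma$, as claimed.

The new program has alphabet $A\times\{0,1\}$, and a letter is marked if its second component is $1$. A fair tape encodes a pair $(f,b)$. Its first components list $f(1),f(2),\dots$, and $b_i$ is the position of its $i$-th marked letter.

A state of the new program stores the word read so far and a finite run $h$ of the original program. In each step it does the following.

1. It reads one letter.
2. It extends $h$ by one original step, unless that step needs a value of $f$ not yet read.
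3. It lets $n$ be the smaller of the length of $h$ and the number of marked letters read, and stops if $h$ fails test $n$.

If the tests were ignored, then on a fair tape $h$ would grow to a run with law $\Pr_f$, and $n$ would tend to infinity. The new program runs forever exactly when this run lies in $B_b$. Taking suprema over $f$ and $b$ proves the theorem. ∎

Let $B$ be the set of runs that violate a Borel specification. Theorems 4.2 and 4.3 then give a sound and complete rule for proving that the specification holds with probability at least $1-p$ against every adversary with the given view. Taking $B$ to be the nonterminating runs gives quantitative termination. Taking $B$ to be the weakly or strongly fair nonterminating runs, with $p=0$, gives fair termination.

## 5 Discussion: Moving Proofs Between Adversary Models

#### From omniscient proofs

A certificate for the martingale rule of [17] is a certificate for Rule 3.2 with lookahead zero. Existing proofs thus carry over unchanged.

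#### From path-complete proofs

A certificate on the dual De Bruijn graph used in Lemma 3.1 is a function with constant lookahead and a constant margin. Lemma 3.5 supplies its variant. Theorem 3.2 and Example 3.8 show that there is no translation in the other direction.

#### To omniscient proofs

For programs with finitely supported distributions, Rule 3.2 reduces obliviousness to a finite obligation on an omniscient adversary.

**Corollary 5.1.** *Such a program is AST if and only if there is a function $\kappa:S\to\mathbb N$ with the following property. The program terminates almost surely against every omniscient adversary that, on entering a state $s$, must irrevocably fix its next $\kappa(s)$ letters.*

*Proof.* An oblivious adversary meets any such obligation, which gives one direction.

For the other, take a certificate with lookahead $k$. For reachable $s$, let $\kappa(s)$ be one more than the maximum of $k$ over $s$ and its successors. Once the adversary has committed at $s$, the values of $V$ and $U$ are determined both at $s$ and at every successor. Later commitments do not change them. Premises (a) and (b), applied to any tape that extends the committed letters, give the hypotheses of Lemma 3.3. ∎

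For effective programs, $\kappa$ is computable on the reachable states, and the commitments can be kept in a buffer. After this transformation, any complete proof system for termination against the omniscient adversary also proves termination against weak adversaries.
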